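\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\arabic*)}, noitemsep, topsep=3pt, leftmargin=*}
\setlist[itemize]{noitemsep, topsep=3pt, leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\high}{\mathrm{high}}
\let\leq\leqslant
\let\geq\geqslant

\title{Almost optimal bounds for colouring visibility graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that polygon visibility graphs with clique number $\omega$ have chromatic number $O(\omega\log^2\omega)$.
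For their induced subgraphs, and more generally for curve pseudo-visibility graphs, we show that the largest possible chromatic number is $\Theta(\omega^2)$.
Both upper bounds are obtained through capped graphs, for which we determine the answer asymptotically: it lies between $\binom{\omega+1}{2}$ and $\binom{\omega+1}{2}+13\omega$.
The best previous upper bound for each of these classes was cubic.
\end{abstract}

\maketitle

\section{Introduction}

The vertices of a \emph{polygon visibility graph} are the corners of a simple polygon, and two of them are adjacent when the line segment between them does not meet the exterior of the polygon.
Kára, Pór, and Wood~\cite{KPW} asked whether the chromatic number $\chi$ of such a graph is bounded by a function of its clique number $\omega$.
Davies, Krawczyk, McCarty, and Walczak~\cite{DKMW} proved that $\chi\leq 3\cdot 4^{\omega-1}$.
A recent theorem of Wang~\cite{Wang}, combined with their work, gives $\chi\leq 54\omega^3$.
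We show that the trivial lower bound $\chi\geq\omega$ is never far from the truth.

\begin{theorem}
\label{thm:poly}
Polygon visibility graphs with clique number\/ $\omega$ satisfy\/ $\chi=O(\omega\log^2\omega)$.
\end{theorem}

The two earlier bounds apply to larger classes, which are closed under taking induced subgraphs.
Replacing the corners of a polygon by any finite set of points on a Jordan curve gives the \emph{curve visibility graphs}, which are the induced subgraphs of polygon visibility graphs.
If, moreover, any two of the points lie on a member of a fixed pseudoline arrangement and visibility is taken along these pseudolines, then we obtain the \emph{curve pseudo-visibility graphs} of~\cite{DKMW}.
For both classes, the correct order of magnitude is quadratic.

\begin{theorem}
\label{thm:pseudo}
Curve pseudo-visibility graphs with clique number\/ $\omega$ satisfy\/ $\chi\leq 3\binom{\omega+1}{2}+39\omega$.
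\end{theorem}

\begin{theorem}
\label{thm:lower}
For every\/ $\omega\geq 1$, there is a curve visibility graph with clique number at most\/ $\omega$ and chromatic number at least\/ $\binom{\omega+1}{2}$.
\end{theorem}

Thus Theorem~\ref{thm:poly} does not extend to induced subgraphs.
The corners that a polygon needs in order to block visibility in the graphs of Theorem~\ref{thm:lower} necessarily create much larger cliques.

Following~\cite{DKMW}, we list the vertices in the order in which they occur along the curve and work with the resulting \emph{ordered graph}.
It is $\cH$-free and ordered-hole-free; we recall these two properties in Section~\ref{sec:gradings}.
Theorems \ref{thm:poly} and~\ref{thm:pseudo} are special cases of the next result, whose second part also covers the pseudo-polygon visibility graphs of O'Rourke and Streinu~\cite{ORS}.

\begin{theorem}
\label{thm:H-free}
Let\/ $G$ be an\/ $\cH$-free ordered graph with clique number\/ $\omega\geq 2$.
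Then\/ $\chi(G)\leq 3\binom{\omega+1}{2}+39\omega$.
If, in addition, $G$ is ordered-hole-free and any two consecutive vertices are adjacent, then\/ $\chi(G)=O(\omega\log^2\omega)$.
\end{theorem}

An ordered graph is \emph{capped} if any two edges $ac$ and $bd$ with $a<b<c<d$ force the edge $ad$.
Every $\cH$-free ordered graph can be partitioned into three capped induced subgraphs~\cite{DKMW}.
It was conjectured in~\cite{DKMW} that capped graphs admit a polynomial bound on $\chi$ in terms of $\omega$, and Wang~\cite{Wang} confirmed this with the bound $18\omega^3$.
We determine the optimal bound up to a linear error term.

\begin{theorem}
\label{thm:capped}
The maximum chromatic number\/ $f(\omega)$ of a capped graph with clique number at most\/ $\omega$ satisfies
\[\binom{\omega+1}{2}\leq f(\omega)\leq\binom{\omega+1}{2}+13\omega.\]
\end{theorem}

All our upper bounds rely on a recolouring lemma, proved in Section~\ref{sec:recolouring}.
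Adding a sparse set of edges to a graph can multiply its chromatic number.
The lemma shows that for suitable sets of edges in a capped graph, the increase is only additive.
In Section~\ref{sec:capped}, we decrease the clique number of a capped graph by one by deleting such a set of edges together with an $(\omega+5)$-colourable set of vertices.
In Section~\ref{sec:polygons}, we show that for polygons this step can be replaced by divide and conquer.
The lower bounds are proved in Section~\ref{sec:lower}.

Three gaps remain: the factor $\log^2\omega$ for polygons, the asymptotic factor $3$ between Theorems \ref{thm:pseudo} and~\ref{thm:lower}, and the linear term in Theorem~\ref{thm:capped}.
In particular, we do not settle the following questions.
The second one has a positive answer for $\omega\leq 2$ by~\cite{Wang}.

\begin{problem}
Do polygon visibility graphs satisfy\/ $\chi=O(\omega)$?
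Is\/ $f(\omega)=\binom{\omega+1}{2}$ for all\/ $\omega$?
\end{problem}

\subsection*{Related bounds and methods}

The gradings defined in Section~\ref{sec:gradings} abstract the decomposition of capped graphs into triangle-free subgraphs from \cite[Proposition~5.1]{DKMW}, in the form given to it by Wang's edge ranks \cite[Lemma~3.1]{Wang}.
The balanced cutting in Section~\ref{sec:polygons} is in the spirit of the pillar method of Davies and McCarty~\cite{DM} for circle graphs.
Selecting a colour by the time of its next use, as we do in Section~\ref{sec:capped}, is reminiscent of Belady's rule for paging~\cite{Belady}.

The number $\binom{\omega+1}{2}$ is familiar from on-line colouring.
Felsner~\cite{Felsner} showed that it is the exact value of the on-line chain partitioning game for up-growing orders of width $\omega$, with a lower bound argument going back to Szemerédi.
Krawczyk and Walczak~\cite{KW} turned that game into interval filament graphs with $\chi=\binom{\omega+1}{2}$.
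Our construction uses their idea of laying out a whole game tree in one graph, with a strategy of the same kind.
The new part is to realize such a strategy by straight-line visibility.

\subsection*{Algorithmic considerations}

The only result of~\cite{Wang} that we use is that triangle-free capped graphs are $3$-colourable.
It can be replaced by \cite[Theorem~1.4]{DKMW}, which colours these graphs with $16$ colours and finds the clique number of any capped graph, both in polynomial time.
This changes $13\omega$ to $39\omega$ in Theorem~\ref{thm:capped} and affects none of our asymptotic statements.
With this change, the proof of Theorem~\ref{thm:capped} is a polynomial-time colouring algorithm.

\section{Ordered graphs and gradings}
\label{sec:gradings}

We identify the vertices of an ordered graph with consecutive integers starting from $1$.
The \emph{left} and \emph{right} neighbours of a vertex are its smaller and larger neighbours, respectively.

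An edge $ac$ \emph{crosses} an edge $bd$ if $a<b<c<d$.
For $u<v$, a \emph{crossing sequence} from $u$ to $v$ is a non-empty sequence of edges, each crossing the next, in which the first edge has smaller end $u$ and the last has larger end $v$.
For $u>v$, the same definition is applied after shifting the order cyclically so that $u$ comes first.
An ordered graph is \emph{$\cH$-free} if any two vertices with crossing sequences in both directions are adjacent.
It is \emph{ordered-hole-free} if it has no induced cycle $v_1v_2\cdots v_kv_1$ with $k\geq 4$ and $v_1<\cdots<v_k$.
We need the following known results.

\begin{theorem}[{\cite[Propositions 3.2, 3.3, and 4.2]{DKMW}}]
\label{thm:DKMW}
A curve pseudo-visibility graph, ordered along its curve, is\/ $\cH$-free and ordered-hole-free.
The vertex set of an\/ $\cH$-free ordered graph is a union of three sets that induce capped graphs.
\end{theorem}

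\begin{theorem}[{\cite[Corollary 2.3]{Wang}}]
\label{thm:Wang}
Triangle-free capped graphs are\/ $3$-colourable.
\end{theorem}

In a capped graph, edges $ac$ and $bd$ with $a\leq b<c\leq d$ force the edge $ad$, the cases of equality being trivial.
We use this without further comment.
A \emph{grading} of a capped graph assigns an integer \emph{grade} $\sigma(e)$ to every edge $e$ so that
\begin{equation}
\label{eq:grading}
\sigma(ac)\leq\sigma(ad)\leq\sigma(bd)\qquad\text{for all edges $ac$ and $bd$ with $a\leq b<c\leq d$.}
\end{equation}
Passing to an induced subgraph, or keeping only the edges with grades in a given interval, yields again a capped graph with a grading.
So does reversing the order and negating the grades.

A \emph{split} of a capped graph $G$ is a grading with values in $\{0,1\}$.
We call the edges of grade $0$ \emph{low} and those of grade $1$ \emph{high}, and we speak of low and high neighbours accordingly.
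The spanning subgraphs $G_\low$ and $G_\high$ formed by these edges are capped.
Let $p(v)$ be the largest low right neighbour of $v$, and let $q(v)$ be its smallest high left neighbour; each is defined to be $v$ if there is no such neighbour.
Reversing the order and exchanging low with high exchanges $p$ with $q$.
This is what we mean by \emph{symmetry} below.

\begin{lemma}
\label{lem:split}
Every split has the following properties.
\begin{enumerate}
\item If\/ $u\leq v<x\leq p(v)$ and\/ $ux$ is an edge, then\/ $ux$ and\/ $up(v)$ are low edges.
\item If\/ $u<v<p(u)$, then\/ $p(v)\leq p(u)$.
\item If\/ $x\leq v<y$ and\/ $xy$ is a high edge, then\/ $p(v)<y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) is \eqref{eq:grading} for the edges $ux$ and $vp(v)$, and it implies~(3).
If (2) failed, then (1) with $x=p(u)$ would make $p(v)$ a low neighbour of $u$ larger than $p(u)$.
\end{proof}

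\section{Recolouring along a split}
\label{sec:recolouring}

\begin{lemma}
\label{lem:recolour}
Let\/ $G$ be a capped graph with a split.
\begin{enumerate}
\item If every vertex has at most\/ $m$ low left neighbours, then\/ $\chi(G)\leq\chi(G_\high)+2m$.
\item If every vertex has at most\/ $m$ high right neighbours, then\/ $\chi(G)\leq\chi(G_\low)+2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove (1), and we can assume that $m$ is an integer.
Let $\phi$ be a proper colouring of $G_\high$ with colours $1,\ldots,g$.
For every vertex $z$ with $p(z)>z$, we will choose a \emph{substitute} $s(z)\in\{1,\ldots,g+2m\}$, which takes the place of the colour $\phi(z)$ between $z$ and $p(z)$.

For a real number $t$, let $C(t)$ be the set of vertices $z$ with $z<t<p(z)$.
By Lemma~\ref{lem:split}(2), the function $p$ is non-increasing on $C(t)$, and for $z\in C(t)$, the elements of $C(t)$ smaller than $z$ are exactly those of $C(z)$.
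Define a map $\pi_t$ on $\{1,\ldots,g\}$ as follows: start with the identity, and for each $z\in C(t)$ in increasing order, change the value at $\phi(z)$ to $s(z)$.
The step for $z$ is always applied to the map $\pi_z$, and it discards the value $r(z)=\pi_z(\phi(z))$.
Our colouring of $G$ is
\[\psi(v)=\pi_{v-1/2}(\phi(v)).\]

Observe that $\pi_z$, $r(z)$, and $\psi(z)$ depend only on the substitutes of vertices smaller than $z$.
So we can choose the substitutes from left to right.
We choose $s(z)$ outside the image of $\pi_z$ and different from $\psi(u)$ and $r(u)$ for every neighbour $u$ of $p(z)$ with $u\leq z$.
These neighbours are low by Lemma~\ref{lem:split}(1), so there are at most $m$ of them.
One of them is $z$, and $r(z)$ lies in the image of $\pi_z$.
Hence at most $g+2m-1$ colours are excluded, and the choice is possible.
It makes all the maps $\pi_t$ injective.

\begin{claim}
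\label{claim:own}
For every vertex $v$ and every $i\neq\phi(v)$, we have $\psi(v)\neq\pi_v(i)$.
\end{claim}

\begin{proof}
The map $\pi_{v-1/2}$ is obtained from $\pi_v$ by the steps for the vertices $z<v$ with $p(z)=v$.
If none of them changes the value at $\phi(v)$, then the claim follows from injectivity.
Otherwise, $\psi(v)=s(z)$ for one of these vertices $z$.
Just before the step for $z$, the colour $\pi_v(i)$ either is still in the image or has been discarded as $r(u)$ for some $u<z$ with $p(u)=v$.
In both cases, it differs from $s(z)$.
\end{proof}

Let $uv$ be a low edge with $u<v$, so that $u\in C(v-\frac12)$.
Just after the step for $u$, the colour $\psi(u)$ is not in the image, by Claim~\ref{claim:own} and the choice of $s(u)$.
Each larger $z\in C(v-\frac12)$ satisfies $u<z<v\leq p(z)$, so $u$ is adjacent to $p(z)$ and $s(z)\neq\psi(u)$.
Thus $\psi(u)$ is not in the image of $\pi_{v-1/2}$, and $\psi(u)\neq\psi(v)$.

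Now, let $uv$ be a high edge with $u<v$.
By Lemma~\ref{lem:split}(3), the set $C(v-\frac12)$ is the initial part of $C(u)$ on which $p(z)\geq v$.
Every other $z\in C(u)$ satisfies $z<u<p(z)<v$.
So $zv$ is an edge, it is high as $v>p(z)$, and therefore $\phi(z)\neq\phi(v)$.
It follows that $\psi(v)=\pi_u(\phi(v))$.
Since $\phi(v)\neq\phi(u)$, Claim~\ref{claim:own} gives $\psi(u)\neq\psi(v)$.
\end{proof}

\section{Colouring capped graphs}
\label{sec:capped}

In this section, we prove the upper bound in Theorem~\ref{thm:capped}.
The next proposition finds a set of vertices whose removal allows us to apply Lemma~\ref{lem:recolour}.

\begin{proposition}
\label{prop:peel}
Let\/ $G$ be a capped graph with a split, and let\/ $k\geq 1$.
Suppose that\/ $G_\low$ has clique number at most\/ $k$ and that the two ends of a high edge never have a common right neighbour.
Then\/ $V(G)$ has a partition into sets\/ $A$ and\/ $B$ such that\/ $\chi(G[B])\leq k+6$ and every vertex has at most four high right neighbours in\/ $A$.
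\end{proposition}

\begin{proof}
The \emph{scope} $S(v)$ of a vertex $v$ is the set of vertices $x$ with $v<x<p(v)$.
By Lemma~\ref{lem:split}(2), if $v\in S(u)$, then $S(v)\subseteq S(u)$.

We build a rooted tree one generation at a time.
Its root is an extra symbol with scope $V(G)$.
The other nodes are vertices of $G$, and they will form the set $B$.
Each of them receives one of $k+6$ colours, and some of them also receive a \emph{trigger} $e(v)\in S(v)$.
By an \emph{ancestor} we mean a proper ancestor other than the root.
For a node $w$, let $W(w)$ consist of those among $w$ and its ancestors that have a neighbour in $S(w)$; for the root, this set is empty.

Let $w$ be a node of the last generation constructed so far.
We say that $w$ \emph{defers} a vertex $v\in S(w)$ if $w$ is not the root and at least one of the following holds:
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item $w$ has a trigger, and $e(w)\in S(v)$;
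\item $v$ has a high neighbour greater than or equal to $p(w)$.
\end{enumerate}
Among the vertices of $S(w)$ not deferred by $w$, take those that do not lie in the scope of another such vertex.
They are the children of $w$.
The sets $\{v\}\cup S(v)$ for the children $v$ are pairwise disjoint subsets of $S(w)$.
Consequently, the nodes whose scopes contain a given vertex form a path from the root, and if that vertex is a node, then they are the root and its ancestors.

We now colour the children of $w$.
A \emph{candidate} for a child $v$ is an ancestor of $v$ that has a neighbour in $S(v)$ and whose colour appears on no ancestor of $v$ adjacent to $v$.
\begin{itemize}
\item If $v$ has a candidate, then let $e(v)$ be the smallest vertex in $S(v)$ adjacent to a candidate.
Choose one candidate adjacent to $e(v)$, call it the \emph{model} of $v$, and give its colour to $v$.
\item The remaining children are called \emph{fresh} and have no triggers.
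Colour the subgraph induced by them properly with six colours that appear neither on $W(w)$ nor on $p(w)$.
The last condition is void if $w$ is the root or $p(w)$ is not a node.
\end{itemize}

We need to justify the second step.
By Lemma~\ref{lem:split}(2), every node whose scope contains $p(w)$ also has $w$ in its scope.
So if $p(w)$ ever becomes a node, then it is already coloured.
Next, a low edge between children $x<y$ has $y=p(x)$, so it joins consecutive children.
Hence, taking the fresh children alternately divides them into two sets that span only high edges.
These sets induce triangle-free graphs by the assumption on high edges, so six colours suffice by Theorem~\ref{thm:Wang}.
Finally, six colours are available by the following claim, which concerns only nodes that are already coloured.

\begin{claim}
\label{claim:leaders}
At most $k-1$ colours appear on $W(w)$.
\end{claim}

\begin{proof}
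Represent each of these colours by its smallest vertex in $W(w)$.
We show that any two representatives $u<v$ are adjacent.
Let $x,y\in S(w)$ be neighbours of $u$ and $v$, respectively, and recall that $S(w)\subseteq S(v)$.

Suppose that $u$ is a candidate for $v$.
Then $v$ has a model $v'$, and $e(v)\leq x$.
Either $e(v)\in S(w)$, or $v'<v<e(v)\leq w<y$ and so $v'$ is adjacent to $y$.
In both cases, $v'\in W(w)$, contrary to the choice of $v$.

So $u$ is not a candidate, which means that some ancestor of $v$ adjacent to $v$ has the colour of $u$.
Let $t$ be the smallest such ancestor.
If $t<u$, then the edges $tv$ and $ux$ force $tx$, so $t\in W(w)$, contrary to the choice of $u$.
Suppose that $t>u$.
Then $u$ is an ancestor of $t$ with the same colour and with the neighbour $x\in S(t)$.
Hence $t$ is not fresh, and it has a model $t'$.
As $u$ has the colour of $t'$, it is a candidate for $t$ as well, so $e(t)\leq x$.
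No child of $t$ satisfies (D1), so $e(t)\notin S(v)$, and therefore $e(t)\leq v$.
Now, the edges $t'e(t)$ and $tv$ force $t'v$, contrary to the choice of $t$.
We conclude that $t=u$, so $uv$ is an edge.

Let $v$ be the largest representative, if there is any.
By Lemma~\ref{lem:split}(1), the representatives together with $p(v)$ form a clique in $G_\low$.
The claim follows.
\end{proof}

The construction ends when a generation is empty.
Let $A=V(G)\setminus B$.

\begin{claim}
The colouring of $G[B]$ is proper.
\end{claim}

\begin{proof}
Suppose not, and take a monochromatic edge $xy$ with $x<y$ and with $x$ as small as possible.
Both colouring rules give a node a colour different from those of its adjacent ancestors.
So $y\notin S(x)$, that is, $y\geq p(x)$.
If $x$ has a model $x'$, then $x'<x<e(x)<y$, so $x'y$ is a monochromatic edge, contrary to the choice of $x$.
Thus $x$ is fresh.

Let $w$ be the parent of $x$.
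If $xy$ is low, then $y=p(x)$, so $y\in S(w)$ or $y=p(w)$.
If $xy$ is high, then $y\in S(w)$, as $x$ is not deferred.
Since $x$ avoids the colour of $p(w)$, we have $y\in S(w)$ in either case.
By Lemma~\ref{lem:split}(2) and~(3), every scope containing $y$ also contains $x$, so $y$ is a child of $w$.
But then $y$ either is fresh or has a model in $W(w)$, and in both cases its colour differs from that of $x$.
\end{proof}

\begin{claim}
Every vertex $x$ has at most four high right neighbours in $A$.
\end{claim}

\begin{proof}
Let $y_1<\cdots<y_r$ be these neighbours.
For $i<r$, the vertex $y_i$ has no neighbour $z\geq y_{i+1}$, because $z$ would be a common right neighbour of $x$ and $y_i$.
Let $w_i$ be the deepest node whose scope contains $y_i$.
Since $y_i$ is neither a child of $w_i$ nor in the scope of one, $w_i$ defers $y_i$.
In particular, $w_i$ is not the root, and $w_i<x$ by Lemma~\ref{lem:split}(3).
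It follows that $y_i\in S(w_j)$ whenever $i\leq j$.

A node $w$ occurs at most twice among $w_1,\ldots,w_r$.
Indeed, the scopes $S(y_i)$ are disjoint, so at most one $y_i$ satisfies (D1) for $w$, while (D2) can hold only for the largest $y_i$ in $S(w)$.

It remains to show that every $w_j$ different from $w_1$ is equal to $w_r$.
Such a node $w_j$ is an ancestor of $w_1$, so
\[w_1<x<p(w_1)\leq y_j<p(w_j).\]
If $y_r\geq p(w_j)$, then the edges $w_1p(w_1)$ and $xy_r$ force the edge $w_1y_r$, which is high as $y_r>p(w_1)$.
Then the parent of $w_1$ defers $w_1$ by (D2), which is impossible.
So $y_r\in S(w_j)$.
Since also $y_j\in S(w_r)$, we obtain $w_j=w_r$.
\end{proof}

The last two claims prove the proposition.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:capped}]
Clearly, $f(1)=1$.
Let $G$ be a capped graph with clique number at most $\omega$, where $\omega\geq 2$.
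For an edge $uv$ with $u<v$, let $N(u,v)$ be the set of neighbours $x$ of $v$ with $x\leq u$.
Declare $uv$ high if $N(u,v)$ contains a clique of size $\omega-1$, and low otherwise.
For edges $ac$ and $bd$ with $a\leq b<c\leq d$, we have $N(a,c)\subseteq N(a,d)\subseteq N(b,d)$, so this is a split.

The two largest vertices of a clique of size $\omega$ are joined by a high edge, so $G_\low$ has clique number at most $\omega-1$.
If the ends of a high edge $uv$ had a common right neighbour $z$, then $N(u,v)\subseteq N(u,z)$, and we could add $v$ and $z$ to a clique of size $\omega-1$.
So Proposition~\ref{prop:peel} applies with $k=\omega-1$.
It gives $\chi(G[B])\leq\omega+5$, and Lemma~\ref{lem:recolour}(2) gives $\chi(G[A])\leq f(\omega-1)+8$.
Thus $f(\omega)\leq f(\omega-1)+\omega+13$, and the bound follows by induction.
\end{proof}

\section{Colouring polygon visibility graphs}
\label{sec:polygons}

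A \emph{ladder} of length $n$ in an ordered graph is a sequence of vertices
\[u_1<w_1\leq u_2<w_2\leq\cdots\leq u_n<w_n\]
such that $u_iw_j$ is an edge whenever $i\leq j$.
A clique of size $n+1$ gives a ladder with $w_i=u_{i+1}$ for all $i<n$.
We first show that in polygons, ladders cannot be much longer than cliques.
Then we colour capped graphs that have no long ladders.

\begin{lemma}
\label{lem:ladder}
Let\/ $G$ be an\/ $\cH$-free and ordered-hole-free ordered graph in which any two consecutive vertices are adjacent.
If\/ $G$ has a ladder of length\/ $n\geq 4$, then it has a clique of size\/ $n-2$.
\end{lemma}

\begin{proof}
For $1\leq j<n$, let $c_j$ be the smallest neighbour of $w_{j+1}$ with $c_j\geq w_j$.
Thus $w_j\leq c_j\leq u_{j+1}$.
If $c_j>w_j$, then let $d_j$ be the largest neighbour of $w_{j+1}$ smaller than $c_j$, so that $u_j\leq d_j<w_j$.
In this case, $d_jc_j$ is an edge, as otherwise a shortest increasing path from $d_j$ to $c_j$ would form an ordered hole with $w_{j+1}$.
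We obtain the following.
\begin{itemize}
\item[$(\ast)$] If $x<w_j$ is adjacent to both $w_j$ and $w_{j+1}$, then $xc_j$ is an edge or $xw_j,d_jc_j$ is a crossing sequence from $x$ to $c_j$.
\end{itemize}

We show that $c_iw_j$ is an edge for $2\leq i<j\leq n$.
This is clear if $j=i+1$ or $c_i=u_{i+1}$.
Otherwise, $c_iw_{i+1},u_{i+1}w_j$ is a crossing sequence from $c_i$ to $w_j$.
The edge $w_ju_2$, followed by the sequence from $u_1$ to $c_i$ given by $(\ast)$, is a crossing sequence from $w_j$ to $c_i$.
As $G$ is $\cH$-free, $c_iw_j$ is an edge.

Now, let $2\leq i<j\leq n-2$.
By $(\ast)$, there is a crossing sequence from $c_i$ to $c_j$, and $c_jw_{j+2},w_{j+1}c_i$ is one from $c_j$ to $c_i$.
So $c_ic_j$ is an edge, and $\{c_2,\ldots,c_{n-2},w_n\}$ is a clique.
\end{proof}

Call a grading \emph{strict} if $\sigma(ab)<\sigma(cd)$ whenever $a<b\leq c<d$ and $ab$, $ad$, and $cd$ are edges.
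Strictness is preserved by the three operations listed after~\eqref{eq:grading}.

\begin{lemma}
\label{lem:strict}
A capped graph with no ladder longer than\/ $n$ has a strict grading with values in\/ $\{1,\ldots,n\}$.
\end{lemma}

\begin{proof}
For an edge $uv$ with $u<v$, let $\sigma(uv)$ be the maximum length $k$ of a ladder with $u_k\leq u$ and $w_k=v$.
In the setting of \eqref{eq:grading}, every neighbour $x\leq a$ of $c$ is adjacent to $d$.
So a ladder for $ac$ becomes one for $ad$ when its last vertex is replaced by $d$.
A ladder for $ad$ is also one for $bd$, and hence $\sigma$ is a grading.
In the setting of strictness, every neighbour $x\leq a$ of $b$ is adjacent to $d$, so a ladder for $ab$ can be extended by $c$ and $d$.
\end{proof}

\begin{proposition}
\label{prop:halve}
Let\/ $G$ be a capped graph with a strict grading with values in\/ $\{1,\ldots,2n\}$.
Consider the split whose low edges are those of grade at most\/ $n$, and let\/ $m=n(2+\log_{3/2}(4n))$.
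Then\/ $V(G)$ has a partition into sets\/ $A$ and\/ $B$ such that every vertex has at most\/ $m$ high right neighbours in\/ $A$ and at most\/ $m$ low left neighbours in\/ $B$.
\end{proposition}

\begin{proof}
For a vertex $v$, let $J(v)$ be the open real interval $(q(v),p(v))$.
We proceed in rounds, deleting points from the real interval $(0,|V(G)|+1)$ and assigning vertices to $A$ or $B$.
The components of what remains of the interval are called \emph{regions}.
We also place weighted \emph{marks} at half-integers, by which we mean points of $\mathbb{Z}+\frac12$.
A mark disappears when its point is deleted.
In each round, we do the following in every region that contains a half-integer.
\begin{enumerate}
\item Delete a half-integer $c$ of the region such that each side of $c$ carries at most half of the total weight of the marks in the region.
Multiply the weights of the remaining marks by $\frac32$.
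\item Take every unassigned vertex $v$ with $c\in J(v)$.
Assign it to $A$ if $v<c$ and to $B$ if $v>c$, and delete the point $v$.
\item For every vertex $v$ just assigned to $B$ and every grade $i\leq n$, place a mark of weight $1$ at $x-\frac12$, where $x$ is the smallest right neighbour of $v$ with $\sigma(vx)=i$, if there is one.
Symmetrically, for $v$ just assigned to $A$ and $i>n$, place a mark of weight $1$ at $x+\frac12$, where $x$ is the largest left neighbour of $v$ with $\sigma(xv)=i$.
\end{enumerate}
We stop when all half-integers have been deleted.

\begin{claim}
\label{claim:rounds}
The following hold at the end of every round.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v$ is unassigned, then $J(v)$ contains no deleted point.
\item If $v$ was assigned to $B$ in this round, then $(v,p(v))$ contains no deleted point.
The symmetric statement holds for $A$.
\item The marks in each region have total weight at most $4n$.
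\end{enumerate}
\end{claim}

\begin{proof}
We use induction on the rounds.
For (a), suppose that $v$ was unassigned before the round and that $J(v)$ contains a vertex $w$ deleted in this round because of the point $c$.
We show that $c\in J(v)$, so that $v$ gets assigned.
By symmetry, assume $q(w)<c<w$.
If $v<w<p(v)$, then $v<q(w)$ by Lemma~\ref{lem:split}(3).
If $q(v)<w<v$, then $q(v)\leq q(w)$ by the symmetric form of Lemma~\ref{lem:split}(2).
In both cases, $c\in J(v)$.

For (b), the set $J(v)\cup\{v\}$ lay in a single region before the round.
So a deleted point of $(v,p(v))$ would be a vertex $w$ with $q(w)<c<v<w<p(v)$, contradicting Lemma~\ref{lem:split}(3).

By (b), a new region to the right of $c$ receives new marks only from its left endpoint, and a new region to the left of $c$ only from its right endpoint.
So its weight is at most $\frac32\cdot 2n+n=4n$, which proves~(c).
\end{proof}

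By (a), a vertex $v$ that is never assigned has $q(v)=v=p(v)$.
Such vertices do not affect the conclusion, and we put them in $A$.

Fix a vertex $z$ and a grade $i\leq n$.
Let $v_1<\cdots<v_\ell$ be the left neighbours of $z$ in $B$ that are joined to $z$ by edges of grade $i$.
By symmetry, it suffices to prove that $\ell\leq 2+\log_{3/2}(4n)$, so assume $\ell\geq 2$.
Since $v_j<v_{j+1}<z\leq p(v_j)$, statement (b) shows that $v_{j+1}$ is assigned in a later round than $v_j$.

Consider the mark placed by $v_1$ for the grade $i$, say at $x-\frac12$, where $x\leq z$.
The edges $v_1x$, $v_1z$, and $v_\ell z$ have the same grade, so $v_\ell<x$ by strictness.
Thus $x-\frac12\in J(v_\ell)$.
By (a), the mark is still present at the start of the round in which $v_\ell$ is assigned.
Its weight at that moment is at least $(3/2)^{\ell-2}$, and (c) gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H-free}]
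The first statement follows from Theorem~\ref{thm:DKMW} and the upper bound in Theorem~\ref{thm:capped}.

For the second one, let $g(j)$ be the supremum of the chromatic numbers of capped graphs that have a strict grading with values in $\{1,\ldots,2^j\}$.
A strict grading is not constant on any triangle, so $g(0)\leq 3$ by Theorem~\ref{thm:Wang}.
Given a strict grading with values in $\{1,\ldots,2^{j+1}\}$, apply Proposition~\ref{prop:halve} with $n=2^j$, so that $m\leq 2^j(2j+6)$.
Both $G_\low$ and $G_\high$ have chromatic number at most $g(j)$.
By Lemma~\ref{lem:recolour}, both $G[A]$ and $G[B]$ have chromatic number at most $g(j)+2m$.
Hence
\[\frac{g(j+1)}{2^{j+1}}\leq\frac{g(j)}{2^j}+4j+12,\qquad\text{and so}\qquad g(j)\leq 2^j(2j^2+10j+3).\]

Now, let $G$ satisfy the additional assumptions.
By Lemma~\ref{lem:ladder}, it has no ladder longer than $\omega+2$, and neither do the three capped induced subgraphs given by Theorem~\ref{thm:DKMW}.
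Lemma~\ref{lem:strict} yields $\chi(G)\leq 3g(\lceil\log_2(\omega+2)\rceil)=O(\omega\log^2\omega)$.
\end{proof}

\section{Constructing graphs with large chromatic number}
\label{sec:lower}

A \emph{scene} is a finite set $P$ of points in the plane, with distinct $x$-coordinates and no three collinear, some of which are designated as \emph{vertices}.
Two vertices are adjacent if every point of $P$ with $x$-coordinate strictly between theirs lies below the segment joining them.
This defines a curve visibility graph: join the points of $P$ from left to right, and close the curve by two vertical segments and a horizontal one high above.
The graph is also capped when ordered from left to right.
Indeed, if $ac$ and $bd$ are crossing edges, then $a,b,c,d$ is a convex chain, so the segment $ad$ passes above both $ac$ and $bd$.

We will construct scenes with clique number at most $\omega$ and chromatic number at least $\binom{\omega+1}{2}$ by induction on $\omega$, starting with the empty scene for $\omega=0$.
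So fix $\omega\geq 1$, let $N=\binom{\omega+1}{2}$, and let $P_0$ be a scene with clique number at most $\omega-1$ and chromatic number at least $\binom{\omega}{2}$.

The construction is recursive, and a part of the scene interacts with the vertices outside it only through the directions in which they lie.
A \emph{state} is a tuple $(\lambda;R_1,\ldots,R_m)$ with $0\leq m\leq\omega$, where $\lambda$ is a real number and $R_1,\ldots,R_m$ are possibly empty sets of real numbers greater than $\lambda$.
We require that every element of $R_j$ is smaller than every element of $R_i$ for $i<j$, and that $R=R_1\cup\cdots\cup R_m$ has at most $N$ elements.
We call the elements of $\{\lambda\}\cup R$ the \emph{slopes} of the state and the sets $\{\lambda\},R_1,\ldots,R_m$ its \emph{groups}.

For a real number $s$, let $h_s(x,y)=y-sx$.
A vertex $v$ of a scene $P$ \emph{sees} $\lambda$ if $h_\lambda(v)>h_\lambda(z)$ for all $z\in P$ to the left of $v$.
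It \emph{sees} $\rho\in R$ if $h_\rho(v)>h_\rho(z)$ for all $z\in P$ to the right of $v$.
One should think of $\lambda$ as pointing to $\omega-m$ vertices far to the left, and of each $\rho\in R$ as pointing to one vertex far to the right.
Each group stands for an independent set.

\begin{lemma}
\label{lem:scene}
For every state\/ $(\lambda;R_1,\ldots,R_m)$, there is a scene with the following properties.
\begin{enumerate}
\item No line through two of its points has a slope in\/ $\{\lambda\}\cup R$.
\item If\/ $Q$ is a non-empty clique and each of\/ $j$ groups contains a slope seen by all vertices of\/ $Q$, then\/ $|Q|+j\leq\omega$.
\item Suppose that\/ $\omega-m$ colours are given to\/ $\lambda$ and one colour to each\/ $\rho\in R$, all of them distinct.
Suppose that the vertices are coloured properly and that no vertex has a colour of a slope that it sees.
Then at least\/ $N$ colours appear on the slopes and the vertices together.
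\end{enumerate}
\end{lemma}

\begin{proof}
Associate with the state the vector $(|R_1|,\ldots,|R_m|,\infty,\ldots,\infty)$ of length $\omega$.
There are finitely many such vectors, and we use downward induction in their lexicographic order.

If $|R|=N$, then take the empty scene.
If $m=0$, then shear $P_0$ vertically so that all lines through two of its points have slopes greater than $\lambda$.
Every vertex then sees $\lambda$, and (1)--(3) hold because $\omega+\binom{\omega}{2}=N$.

Now, assume $m\geq 1$ and $|R|<N$.
Let $P^+$ be a scene for the state $(\lambda;R_1,\ldots,R_{m-1})$.
Choose numbers $\lambda<\eta^+<\eta^-<\mu$ such that
\begin{itemize}
\item no line through two points of $P^+$ has a slope in $[\lambda,\eta^+]$, which is possible by~(1);
\item $\eta^-$ is smaller than all elements of $R$;
\item $\mu$ is greater than all elements of $R_m$ and smaller than all elements of $R\setminus R_m$.
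\end{itemize}
Let $P^-$ be a scene for the state $(\lambda;R_1,\ldots,R_{m-1},R_m\cup\{\eta^-\},\emptyset,\ldots,\emptyset)$, in which $\omega$ sets are listed.
Both scenes exist by the induction hypothesis.

We place five points $a,g^-,w,g^+,b$ from left to right.
Let $w=(0,0)$, $g^+=(1,\eta^+)$, $b=g^++t(1,\mu)$, and $g^-=-t'(1,\eta^-)$.
Choosing first $t$ and then $t'$ large enough, we obtain
\begin{align*}
h_\rho(g^+)<h_\rho(w)<h_\rho(b)<h_\rho(g^-)&\qquad\text{for $\rho\in R_m$,}\\
h_\rho(b)<h_\rho(g^+)<h_\rho(w)<h_\rho(g^-)&\qquad\text{for $\rho\in R\setminus R_m$.}
\end{align*}
Then choose $a$ to the left of $g^-$ so that
\[h_\lambda(g^-)<h_\lambda(w)<h_\lambda(a)<h_\lambda(g^+).\]
Since $\eta^->\eta^+$, the point $w$ lies above the segment $g^-g^+$.

Replace $g^-$ and $g^+$ by very small positive homothetic copies of $P^-$ and $P^+$, respectively.
The vertices of the new scene are $w$ and the vertices of the two copies.
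As the copies shrink, the slopes of the lines joining them to $w$ tend to $\eta^-$ and $\eta^+$.
So for sufficiently small copies, the following hold.
\begin{itemize}
\item Each copy keeps its graph, and there are no edges between the copies.
\item The vertex $w$ sees exactly the slopes in $R\setminus R_m$.
\item A vertex of $P^-$ is adjacent to $w$ if and only if it saw $\eta^-$ in $P^-$.
It does not see $\lambda$, and it sees the same slopes in $R$ as it did in $P^-$.
\item A vertex of $P^+$ is adjacent to $w$ if and only if it saw $\lambda$ in $P^+$.
It sees no slope in $R_m$, and it sees the same slopes in $\{\lambda\}\cup(R\setminus R_m)$ as it did in $P^+$.
\end{itemize}
All these relations and non-relations are witnessed by strict inequalities.
So a small perturbation preserves them while removing collinear triples and ensuring~(1).

We verify (2).
If $w\notin Q$, then it follows from (2) for $P^-$ or $P^+$.
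If $w\in Q$, then only the groups $R_1,\ldots,R_{m-1}$ can be counted, which settles the case $Q=\{w\}$.
Otherwise, $Q\setminus\{w\}$ is a non-empty clique of $P^-$ or $P^+$, where one more group can be counted for it, namely $R_m\cup\{\eta^-\}$ or $\{\lambda\}$, respectively.
So (2) follows again.

We verify (3).
The colour of $w$ does not appear on $R\setminus R_m$.
If it does not appear on $R_m$ either, then give it to $\eta^-$, give no colours to $\lambda$, and apply (3) for $P^-$.
If it appears on $R_m$, then it is not among the colours of $\lambda$.
In that case, add it to the colours of $\lambda$, discard $R_m$, and apply (3) for $P^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and of the lower bound in Theorem~\ref{thm:capped}]
Apply Lemma~\ref{lem:scene} to the state $(0;\emptyset,\ldots,\emptyset)$ with $m=\omega$.
The resulting scene has clique number at most $\omega$ by~(2).
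No colours are given to its slopes, so its chromatic number is at least $N$ by~(3).
This completes the induction on $\omega$.
As observed above, the graph of a scene is both capped and a curve visibility graph.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Belady}
L.~A. Belady, A study of replacement algorithms for a virtual-storage computer, \emph{IBM Systems Journal} 5 (1966), 78--101.

\bibitem{DKMW}
J.~Davies, T.~Krawczyk, R.~McCarty, and B.~Walczak, Colouring polygon visibility graphs and their generalizations, in \emph{37th International Symposium on Computational Geometry}, LIPIcs 189 (2021), 29:1--29:16.
Statement numbers refer to the full version, arXiv:2103.07803.

\bibitem{DM}
J.~Davies and R.~McCarty, Circle graphs are quadratically $\chi$-bounded, \emph{Bulletin of the London Mathematical Society} 53 (2021), 673--679.

\bibitem{Felsner}
S.~Felsner, On-line chain partitions of orders, \emph{Theoretical Computer Science} 175 (1997), 283--292.

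\bibitem{KPW}
J.~Kára, A.~Pór, and D.~R. Wood, On the chromatic number of the visibility graph of a set of points in the plane, \emph{Discrete and Computational Geometry} 34 (2005), 497--506.

\bibitem{KW}
T.~Krawczyk and B.~Walczak, On-line approach to off-line coloring problems on graphs with geometric representations, \emph{Combinatorica} 37 (2017), 1139--1179.

\bibitem{ORS}
J.~O'Rourke and I.~Streinu, Vertex-edge pseudo-visibility graphs: characterization and recognition, in \emph{13th Annual Symposium on Computational Geometry} (1997), 119--128.

\bibitem{Wang}
H.~Wang, A cubic chromatic bound for capped graphs, arXiv:2610.37578, 2026.

\end{thebibliography}

\end{document}
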